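\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage[centering]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\lm}{\mathcal L}
\renewcommand{\hm}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
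\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bV}{\mathbf V}
\newcommand{\beps}{{\bm\epsilon}}
\newcommand{\balpha}{{\bm\alpha}}
\newcommand{\bbeta}{{\bm\beta}}
\newcommand{\am}{\bar\alpha}
\newcommand{\qaq}{\quad\text{and}\quad}

\begin{document}
\title[Dirichlet non-improvability with variable shifts]{Hausdorff measure of sets of Dirichlet non-improvable affine forms with variable shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a zero-full law for the Hausdorff measure of sets of weighted Dirichlet non-improvable affine forms $\bq\mapsto A\bq+\bb(A)$, in which the shift is a H\"older function of the matrix. For every choice of weights we determine exactly the H\"older exponents for which the law is valid, the critical exponent included. Constant shifts give a theorem of He. We also prove a law for arbitrary families of boxes.
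\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Fix positive integers $m$ and $n$. We identify real $m\times n$ matrices with points of $\R^{mn}$ and put $\I=[0,1]^{mn}$. We write $|\cdot|$ for the supremum norm and $\|\cdot\|_\Z$ for the distance to the integer lattice in this norm. Uniform Diophantine approximation goes back to the following result.

\begin{thm}[Dirichlet]
Given an $m\times n$ matrix $A$ and $t>1$, some $\bq\in\Z^n\setminus\{0\}$ satisfies $\|A\bq\|_\Z^m\le t^{-1}$ and $|\bq|^n<t$.
\end{thm}

No such statement holds for all affine forms $A\bq+\bb$, and so one asks how large the set of exceptions is. Let $\balpha\in(\R_+)^m$ and $\bbeta\in(\R_+)^n$ be \emph{weights}, that is, vectors whose coordinates are positive and add up to $1$. We order the columns so that $\beta_1\ge\cdots\ge\beta_n$, and we put $\am=\max_i\alpha_i$. An \emph{approximating function} is a non-increasing function $\psi:[1,\infty)\to(0,1]$ which tends to $0$. Let $D^\bb_{\balpha,\bbeta}(\psi)$ consist of those $A\in\I$ for which the system
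\begin{equation}\label{eq:system}
\|(A\bq+\bb)_i\|_\Z<\psi(t)^{\alpha_i}\quad(1\le i\le m),\qquad |q_j|<t^{\beta_j}\quad(1\le j\le n)
\end{equation}
is solvable in $\bq\in\Z^n\setminus\{0\}$ for every large $t$. Its complement $D^\bb_{\balpha,\bbeta}(\psi)^c$ in $\I$ is the \emph{Dirichlet non-improvable set}.

For equal weights, Kleinbock and Wadleigh \cite{KW19} proved a zero-one law for the Lebesgue measure of the set of non-improvable pairs $(A,\bb)$. Kim and Kim passed to Hausdorff measures $\hm^s$ and to a fixed shift.

\begin{thm}[{\cite[Theorem 1.4]{KK22}}]
Let $\alpha_i=1/m$ and $\beta_j=1/n$ for all $i,j$. Let $\psi$ decrease to $0$, let $0\le s\le mn$ and let $\bb\in\R^m\setminus\Z^m$. Then $\hm^s(D^\bb_{\balpha,\bbeta}(\psi)^c)$ equals $0$ or $\hm^s(\I)$ according as
\[\sum_{q=1}^\infty\frac1{q^2\psi(q)}\bigg(\frac{q^{1/n}}{\psi(q)^{1/m}}\bigg)^{mn-s}\]
converges or diverges.
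\end{thm}

Bakhtawar and Simmons \cite{BS22} treated more general dimension functions. In this paper a \emph{dimension function} is a continuous non-decreasing function $f:\R_{\ge0}\to\R_{\ge0}$ which vanishes at $0$ and nowhere else. We write $f\preceq s$ if $f(r)/r^s$ is non-increasing, $s\preceq f$ if it is non-decreasing, and $f\prec s$ if it is non-increasing and unbounded near $0$. For $\bu\in\Z^m\setminus\{0\}$ put
\[t(\bu)=\inf\{t\ge1:|u_i|<\psi(t)^{-\alpha_i}\text{ for }1\le i\le m\}\]
and
\begin{equation}\label{eq:gamma}
\gamma_\bu=\inf_{0<r\le1}\bigg\{\frac{f(r)}{r^{(m-1)n}}\prod_{j=1}^n\max\bigg(1,\frac{t(\bu)^{-\beta_j}}{r|\bu|}\bigg)\bigg\}.
\end{equation}
The weighted problem was raised in \cite[\S5.3]{KK22}, and He gave the following answer.

\begin{thm}[{\cite[Theorem 1.6]{He25}}]\label{t:He}
Let $\psi$ be continuous and decreasing, with $\inf_{t\ge1}\psi(t)/\psi(2t)>1$. Let $f\prec mn$ satisfy $(mn-a)\preceq f\preceq(mn-a+1)$ for an integer $1\le a\le n-1$, and let $\bb\in\R^m\setminus\Z^m$. Then
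\begin{equation}\label{eq:law}
\hm^f\big(D^\bb_{\balpha,\bbeta}(\psi)^c\big)=\begin{dcases}
0&\text{if }\sum_{\bu\in\Z^m\setminus\{0\}}\gamma_\bu|\bu|^n<\infty,\\
\hm^f(\I)&\text{if }\sum_{\bu\in\Z^m\setminus\{0\}}\gamma_\bu|\bu|^n=\infty.
\end{dcases}
\end{equation}
\end{thm}

For such $f$ the infimum in \eqref{eq:gamma} is attained at one of the points $r=t(\bu)^{-\beta_j}/|\bu|$, and this is how $\gamma_\bu$ is written in \cite{He25}. More recently, Neckrasov \cite{Ne25} proved the Lebesgue measure law for pairs $(A,\bb)$ with quasimultiplicative weight functions, and Kim and Neckrasov \cite{KN26} studied the case where $A$ is fixed and $\bb$ varies. The homogeneous problem is governed by a different series and is not treated here; its Lebesgue measure law was completed by Str\"ombergsson and Yu \cite{SY26}.

In all of these results the shift is either frozen or varies independently of $A$. Our purpose is to let it depend on $A$, that is, to study the problem on a graph in the space of affine forms. From now on a \emph{shift} is a map $\bb:\I\to\R^m$, and $\bb$ stands for $\bb(A)$ in \eqref{eq:system}. We call a shift \emph{non-resonant} if
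\[\{A\in\I:A\bq+\bb(A)\in\Z^m\text{ for some }\bq\in\Z^n\}\]
has Lebesgue measure zero. This condition cannot be avoided. Indeed, for $\psi(t)=\min(1,2/t)$ every matrix in the above set is improvable (by Minkowski's theorem if $\bq=0$), while the series for Lebesgue measure diverges by \eqref{eq:integral} below. Smooth variable shifts appear in asymptotic approximation on manifolds \cite{BBV13}, and for $m=n=1$ non-resonance corresponds to the nonlinearity condition of Elkies and McMullen \cite{EM04} for horocycle sections.

\begin{thm}\label{t:main}
Let $\balpha,\bbeta$ be weights, and let $0<\theta\le1$ satisfy
\begin{equation}\label{eq:theta}
\theta\ge\frac{n\am}{1+n\am}\qaq\theta>\frac n{m+n}.
\end{equation}
Then \eqref{eq:law} holds for every non-resonant $\theta$-H\"older shift $\bb$, every approximating function $\psi$ and every dimension function $f\preceq mn$. The convergence part holds for every shift.
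\end{thm}

\begin{rem}
Every real-analytic shift is covered, apart from the maps $A\mapsto\bp-A\bq$ with integral $\bp$ and $\bq$. Constant shifts give Theorem \ref{t:He} without its additional assumptions on $\psi$ and $f$; in particular $n=1$ and Lebesgue measure are allowed.
\end{rem}

\begin{rem}
Let $f(r)=r^{mn-\xi}$ with $0\le\xi<n$, and put $\beta(\xi)=\beta_1+\cdots+\beta_j+(\xi-j)\beta_{j+1}$, where $j=\lfloor\xi\rfloor$. By Lemma \ref{l:series}, the series in \eqref{eq:law} converges exactly when
\begin{equation}\label{eq:integral}
\int_1^\infty\frac{t^{\beta(\xi)}}{t^2\,\psi(t)^{1+\xi\am}}\,dt
\end{equation}
does.
\end{rem}

Our second result shows that both inequalities in \eqref{eq:theta} are needed, whatever the weights are.

\begin{thm}\label{t:sharp}
Let $\balpha,\bbeta$ be weights.
\begin{enumerate}
\item There are a non-resonant $\frac n{m+n}$-H\"older shift $\bb$ and an approximating function $\psi$ such that \eqref{eq:integral} diverges for $\xi=0$, but $D^\bb_{\balpha,\bbeta}(\psi)^c$ has Lebesgue measure zero.
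\item Let $m\ge2$ and $0<\theta<n\am/(1+n\am)$, and let $\psi(t)=t^{-a}$ with $a>0$ small enough. There are a non-resonant $\theta$-H\"older shift $\bb$ and $\xi\in(0,n)$ such that \eqref{eq:integral} diverges, but $\hdim D^\bb_{\balpha,\bbeta}(\psi)^c<mn-\xi$.
\end{enumerate}
Consequently, the conclusion of Theorem \ref{t:main} is true if and only if \eqref{eq:theta} holds.
\end{thm}

Thus the critical exponent is $n\am/(1+n\am)$. It does not depend on $\bbeta$, and the law survives at this exponent precisely when the $\alpha_i$ are not all equal.

The proof of Theorem \ref{t:main} makes little use of the fact that \eqref{eq:system} is a one-parameter family. Call a pair $(\beps,\bQ)\in(0,1]^m\times[1,\infty)^n$ a \emph{box}. We say that $A$ \emph{hits} it if
\begin{equation}\label{eq:box}
\|(A\bq+\bb(A))_i\|_\Z<\epsilon_i\quad(1\le i\le m),\qquad|q_j|<Q_j\quad(1\le j\le n)
\end{equation}
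for some $\bq\in\Z^n\setminus\{0\}$, and that $A$ \emph{misses} it otherwise. For any set $\cf$ of boxes, let $D^\bb(\cf)$ consist of the $A\in\I$ which hit all boxes of $\cf$ with $|\beps|$ small enough. For $\bk\in\Z_{\ge0}^m$ let $S_\bk$ be the union of the rectangles $\prod_j(-Q_j^{-1},Q_j^{-1})$ over all $(\beps,\bQ)\in\cf$ with
\begin{equation}\label{eq:block}
2^{-k_i-1}<\epsilon_i\le2^{-k_i}\quad(1\le i\le m).
\end{equation}
With $\hc^f$ denoting Hausdorff content, put
\[\Gamma_\bk=2^{k_1+\cdots+k_m+n|\bk|}\,\hc^f\big((2^{-|\bk|}S_\bk)\times[0,1]^{(m-1)n}\big),\qquad\Sigma_K=\sum_{\min_ik_i\ge K}\Gamma_\bk.\]

\begin{thm}\label{t:family}
Let $\cf$ be any set of boxes, let $f\preceq mn$ be a dimension function, and let $\bb$ be a non-resonant $\theta$-H\"older shift with $\theta>n/(n+1)$. Then
\[\hm^f\big(D^\bb(\cf)^c\big)=\begin{cases}0&\text{if $\Sigma_K<\infty$ for some $K$},\\ \hm^f(\I)&\text{if $\Sigma_K=\infty$ for all $K$}.\end{cases}\]
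\end{thm}

By Theorem \ref{t:sharp}, the number $n/(n+1)$ cannot be lowered. As an application we may ask for solvability uniformly in all weights.

\begin{cor}\label{c:all}
Let $\bb$ be as in Theorem \ref{t:family}, let $\psi$ be an approximating function, and let $\cf$ consist of all boxes with $\epsilon_1\cdots\epsilon_m\ge\psi(Q_1\cdots Q_n)$. For $0\le\xi<1$, the $\hm^{mn-\xi}$-measure of $D^\bb(\cf)^c$ is zero or full according as the integral
\[\int_1^\infty\frac{(\log t)^{n-1}(\log(2/\psi(t)))^{m-1}}{t^2\psi(t)}\,dt\quad(\xi=0),\qquad\int_1^\infty\frac{t^{\xi}\,dt}{t^2\psi(t)^{1+\xi}}\quad(\xi>0)\]
converges or diverges.
\end{cor}

The logarithms disappear for $\xi>0$, as they do in multiplicative approximation \cite{HS18}.

\begin{rem}
As in \cite{KK22,He25}, transference leads to integer vectors $\bu$ for which $A^\top\bu$ is close to $\Z^n$ while $\bu\cdot\bb$ is far from $\Z$, and as in \cite{He25} we finish with a mass transference principle. For a constant shift the second requirement involves $\bu$ alone, and it is met by comparing $\bu$ with a neighbouring vector \cite[Lemma 4.4]{KK22}. For a variable shift the two requirements are correlated. The main new ingredient is Proposition \ref{p:key}, which separates them uniformly in the target for $A^\top\bu$, however small that target may be.
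\end{rem}

Section \ref{s:content} contains the facts about Hausdorff content that we need. Section \ref{s:relation} recalls the transference principle and compares the series above. The convergence and divergence parts of Theorems \ref{t:main} and \ref{t:family} are proved in Sections \ref{s:conv} and \ref{s:div}. Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}, and Corollary \ref{c:all} in Section \ref{s:cor}.

\section{Hausdorff measure and content}\label{s:content}

We use the symbols $\ll$, $\gg$ and $\asymp$ in their usual sense, and $\lm$ denotes Lebesgue measure in the relevant dimension. Balls are taken in the supremum norm, so they are cubes. The content $\hc^f(E)$ is the infimum of $\sum_if(\diam B_i)$ over countable covers of $E$ by balls. Restricting to balls of diameter at most $\delta$ and letting $\delta\to0$ gives $\hm^f(E)$. The two have the same null sets.

We always assume that $f\preceq mn$, and we normalize $f(1)=1$. Then $f(r)\ge r^{mn}$ for $r\le1$. Also $f(Cr)\le C^{mn}f(r)$ for $C\ge1$, so a $C$-Lipschitz map of $\R^{mn}$ multiplies $\hc^f$ by at most $C^{mn}$. We use the mass transference principle of Koivusalo and Rams \cite{KR21} and Zhong \cite{Zh21} in the form stated in \cite[Theorem 2.1]{He25}; see also \cite{He25adv}.

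\begin{thm}\label{t:mtp}
Let $B_i\subset\I$ be balls whose radii tend to $0$, with $\lm(\limsup B_i)=1$. Let $E_i\subset B_i$ be open sets with $\hc^f(E_i)\gg\lm(B_i)$ uniformly in $i$. Then $\hm^f(\limsup E_i)=\hm^f(\I)$.
\end{thm}

For $E\subset\R^n$ write
\[\cc(E)=\hc^f\big(E\times[0,1]^{(m-1)n}\big).\]
This is an outer measure on $\R^n$, invariant under translations and under changes of sign of the coordinates.

\begin{lem}\label{l:content}
Let $E\subset\R^n$.
\begin{enumerate}
\item For $\lambda>0$ we have $\cc(\lambda E)\le\lceil\lambda\rceil^n\cc(E)$. Hence $x^n\cc(E/x)\ll y^n\cc(E/y)$ whenever $0<x\ll y$.
\item If $J\subset\R^{(m-1)n}$ is a closed cube of side $r$ and $1/r\in\N$, then $\hc^f(E\times J)\ge r^{(m-1)n}\cc(E)$.
\item Let $E$ be a closed coordinate rectangle with sides $a_1,\dots,a_n\in(0,1]$, and put
\[\gamma=\inf_{0<r\le1}f(r)r^{-(m-1)n}\prod_j\max(1,a_j/r).\]
Then $\lm(E)\le\gamma\le\cc(E)\ll\gamma$.
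\end{enumerate}
\end{lem}

\begin{proof}
A ball whose first $n$ sides are multiplied by $\lambda$ is covered by $\lceil\lambda\rceil^n$ balls of the original size. This gives (1). For (2), cover $[0,1]^{(m-1)n}$ by $r^{-(m-1)n}$ translates of $J$.

In (3), the first inequality follows from $f(r)\ge r^{mn}$, and the last from covering by balls of diameter $r$. For the middle one, let $\mu$ be normalized Lebesgue measure on $E\times[0,1]^{(m-1)n}$. A ball of diameter $r\le1$ has $\mu$-measure at most $r^{(m-1)n}\prod_j\min(1,r/a_j)\le f(r)/\gamma$. The bound $f(r)/\gamma$ also holds for $r>1$, because $\gamma\le1$. Now sum over a cover.
\end{proof}

If $f(r)=r^{mn-\xi}$ with $0\le\xi<n$, and $a_1\le\cdots\le a_n$, then the infimum in (3) is attained at $r=a_{j+1}$, where $j=\lfloor\xi\rfloor$. Thus
\begin{equation}\label{eq:power}
\gamma=a_{j+1}^{\,j+1-\xi}a_{j+2}\cdots a_n.
\end{equation}

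Call $E\subset\R^n$ \emph{solid} if $\by\in E$ and $|y_j'|\le|y_j|$ for all $j$ imply $\by'\in E$. This is the symmetric form of Gallagher's property P \cite{Ga62}. The next lemma converts content into volume. It extends to solid sets the enlargement of rectangles used in \cite[\S5.1]{He25}.

\begin{lem}\label{l:swell}
Let $E\subset\R^n$ be bounded, open and solid, and let $\rho\le1$ be a power of $2$. Call a closed dyadic cube $I$ of side at most $\rho$ \emph{heavy} if $\cc(E\cap I)\ge\lm(I)$, and let $\widehat E$ be the union of the heavy cubes. Then $\widehat E$ is solid, lies within distance $\rho$ of $E$, and
\[\lm(\widehat E)\ge\min\{\rho^n,2^{-n}\cc(E)\}.\]
\end{lem}

\begin{proof}
Heavy cubes meet $E$, and changes of sign permute them. Suppose that $I$ is heavy, of side $r$, and that both $I$ and $I-r\be_j$ lie in $[0,\infty)^n$. Then $(E\cap I)-r\be_j\subset E\cap(I-r\be_j)$, so $I-r\be_j$ is heavy. Hence $\widehat E$ is solid.

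If some heavy cube has side $\rho$, we are done. Otherwise the dyadic parent of each maximal heavy cube $I$ has side at most $\rho$ and is not heavy, so $\cc(E\cap I)\le2^n\lm(I)$. Small cubes inside $E$ are heavy by Lemma \ref{l:content} (3), so the maximal heavy cubes cover $E$. Their interiors are disjoint, and summing over them gives $\cc(E)\le2^n\lm(\widehat E)$.
\end{proof}

\section{Relation to asymptotic approximation}\label{s:relation}

\begin{thm}[Transference principle]\label{t:transfer}
There is $C_0=C_0(m,n)$ such that the following holds for every box, every $A$ and every value $\bb=\bb(A)$.
\begin{enumerate}
\item If \eqref{eq:box} has a solution $\bq\in\Z^n$, then for all $\bu\in\Z^m$ and $\bv\in\Z^n$,
\[\|\bu\cdot\bb\|_\Z\le\sum_i\epsilon_i|u_i|+\sum_jQ_j|(A^\top\bu-\bv)_j|.\]
\item If \eqref{eq:box} has no solution $\bq\in\Z^n$, then there are $\bu\in\Z^m\setminus\{0\}$ and $\bv\in\Z^n$ with
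\[\max_{i,j}\big\{\epsilon_i|u_i|,\ Q_j|(A^\top\bu-\bv)_j|\big\}<C_0\|\bu\cdot\bb\|_\Z.\]
\end{enumerate}
\end{thm}

Part (1) follows from the congruence $\bu\cdot\bb\equiv\bu\cdot(A\bq+\bb-\bp)-\bq\cdot(A^\top\bu-\bv)\pmod1$, valid for $\bp\in\Z^m$. Part (2) is Khintchine's quantitative form of Kronecker's theorem \cite[Chapter V, Theorems XVI and XVII]{Ca57}: if $\bz$ is at distance at least $1$ from a lattice $\Lambda\subset\R^{m+n}$, then $|\bw|<C_0\|\bw\cdot\bz\|_\Z$ for some $\bw$ in the dual lattice. One applies it to the lattice of the points $\big(((A\bq-\bp)_i/\epsilon_i)_i,(q_j/Q_j)_j\big)$ and to $\bz=((-b_i/\epsilon_i)_i,0)$.

\begin{cor}\label{c:miss}
Let $C_1=2C_0+2$. If $A$ misses $(\beps,\bQ)$, then there are $\bu\in\Z^m\setminus\{0\}$ and $\bv\in\Z^n$ with $\epsilon_i|u_i|<C_1$ and $Q_j|(A^\top\bu-\bv)_j|<C_1$ for all $i,j$.
\end{cor}

\begin{proof}
If $|\bQ|<4$, take $\bu=\be_1$. Otherwise choose $j$ with $Q_j\ge4$ and put $\bq_0=\lceil Q_j/2\rceil\be_j$. A solution $\bq\in\Z^n$ for the box $(\beps,\bQ/4)$ and the vector $\bb+A\bq_0$ would give the non-zero solution $\bq+\bq_0$ of \eqref{eq:box}. So there is none, and Theorem \ref{t:transfer} (2), which is valid for all positive $Q_j$, applies.
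\end{proof}

In the setting of Theorem \ref{t:main} we take
\[\cf=\big\{\big((\psi(t)^{\alpha_i})_i,(t^{\beta_j})_j\big):t\ge1\big\},\]
so that $D^\bb(\cf)=D^\bb_{\balpha,\bbeta}(\psi)$. For this family,
\begin{equation}\label{eq:line}
S_\bk\ne\emptyset\quad\Longrightarrow\quad\tfrac12X^{\alpha_i}<2^{k_i}\le X^{\alpha_i}\ \ (1\le i\le m)\quad\text{for some }X\ge1.
\end{equation}

\begin{lem}\label{l:series}
For this family and any $K$, the series $\sum_\bu\gamma_\bu|\bu|^n$ converges if and only if $\Sigma_K<\infty$. If $f(r)=r^{mn-\xi}$ with $0\le\xi<n$, this happens if and only if \eqref{eq:integral} converges.
\end{lem}

\begin{proof}
By \eqref{eq:line}, $\Sigma_0$ and $\Sigma_K$ differ in finitely many terms. Put $R(t)=\prod_j(-t^{-\beta_j},t^{-\beta_j})$. Lemma \ref{l:content} gives $\gamma_\bu\asymp\cc(R(t(\bu))/|\bu|)$. The set $R(t(\bu))$ is the union of the $R(t)$ with $|u_i|<\psi(t)^{-\alpha_i}$ for all $i$. It is therefore covered by the $S_\bk$ with $|u_i|<2^{k_i+1}$ for all $i$. By subadditivity and Lemma \ref{l:content} (1),
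\[\gamma_\bu|\bu|^n\ll\sum_{\bk:\ |u_i|<2^{k_i+1}\ \forall i}2^{n|\bk|}\cc(2^{-|\bk|}S_\bk).\]
Summing over $\bu$ gives $\sum_\bu\gamma_\bu|\bu|^n\ll\Sigma_0$. Conversely, let $\min_ik_i\ge1$. Each of the $2^{k_1+\cdots+k_m-m}$ vectors with $2^{k_i-1}\le u_i<2^{k_i}$ satisfies $S_\bk\subset R(t(\bu))$. Hence $\Sigma_1\ll\sum_\bu\gamma_\bu|\bu|^n$.

For $f(r)=r^{mn-\xi}$ we have $\beta(\xi)<1$, and \eqref{eq:power} gives
\[\gamma_\bu|\bu|^n=|\bu|^\xi t(\bu)^{\beta(\xi)-1}\asymp|\bu|^\xi\int_{t(\bu)}^\infty t^{\beta(\xi)-2}\,dt.\]
Now interchange sum and integral. For large $t$, the sum of $|\bu|^\xi$ over the $\bu\neq0$ with $|u_i|<\psi(t)^{-\alpha_i}$ is $\asymp\psi(t)^{-1-\xi\am}$.
\end{proof}

It therefore suffices to prove both Theorem \ref{t:main} and Theorem \ref{t:family} in terms of $\Sigma_K$.

\section{Convergence parts of Theorems \ref{t:main} and \ref{t:family}}\label{s:conv}

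Let $\bb$ be any shift, and suppose that some $\Sigma_K$ is finite, so that $\Sigma_K\to0$. Let $M_\bk$ be the set of $A\in\I$ which miss a box of $\cf$ satisfying \eqref{eq:block}. By Corollary \ref{c:miss}, $M_\bk$ is covered by the sets
\begin{equation}\label{eq:piece}
\{A\in\I:A^\top\bu-\bv\in C_1S_\bk\},\qquad\bu\ne0,\quad|u_i|<2^{k_i+1}C_1.
\end{equation}
There are $\ll2^{k_1+\cdots+k_m}$ such $\bu$. For each of them, $\ll|\bu|^n$ vectors $\bv$ give a non-empty set.

Choose $i$ with $|u_i|=|\bu|$, and send $A$ to the pair formed by $(A^\top\bu-\bv)/|\bu|$ and the rows of $A$ other than the $i$th. This affine map is bi-Lipschitz, with constants depending only on $m$. So the set \eqref{eq:piece} has content $\ll\cc(C_1S_\bk/|\bu|)$. By Lemma \ref{l:content} (1),
\[|\bu|^n\cc(C_1S_\bk/|\bu|)\ll2^{n|\bk|}\cc(2^{-|\bk|}S_\bk),\]
and therefore $\hc^f(M_\bk)\ll\Gamma_\bk$. For every $K$, the sets $M_\bk$ with $\min_ik_i\ge K$ cover $D^\bb(\cf)^c$. Thus $\hc^f(D^\bb(\cf)^c)\ll\Sigma_K\to0$, and $\hm^f(D^\bb(\cf)^c)=0$.

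\section{Divergence parts of Theorems \ref{t:main} and \ref{t:family}}\label{s:div}

Suppose now that $\Sigma_K=\infty$ for all $K$, that $\bb$ is non-resonant, and that
\[|\bb(A)-\bb(A')|\le L|A-A'|^\theta.\]
Composing with the coordinatewise projection onto $\I$, we extend $\bb$ to $\R^{mn}$ with the same bound. We may assume that $\theta<1$. Define $\kappa$ by
\[n\kappa=\frac\theta{1-\theta}.\]
Then $\kappa>1/m$. Moreover $\kappa\ge\am$ in Theorem \ref{t:main}, and $\kappa>1$ in Theorem \ref{t:family}.

Put $M=2^{m+5}n$. For $\bu\in\N^m$ and a Borel set $T\subset(-\frac12,\frac12)^n$ define
\begin{align*}
G(\bu,T)&=\{A\in\I:A^\top\bu-\bv\in T\text{ for some $\bv\in\Z^n$ with }\max_j\gcd(\bu,v_j)\le M\},\\
G^*(\bu,T)&=\{A\in G(\bu,T):\|\bu\cdot\bb(A)\|_\Z>1/6\},
\end{align*}
where $\gcd(\bu,v_j)=\gcd(u_1,\dots,u_m,v_j)$. We first show that the sets $G^*(\bu,T)$ have, on average, the expected measure in every ball. We then build from them a limsup set of full Lebesgue measure, and finally apply Theorem \ref{t:mtp}.

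\subsection{Distribution of the shift near rational subspaces}
In this subsection the implied constants depend only on $m,n,\theta,L$, unless a subscript indicates otherwise.

\begin{lem}\label{l:level}
Let $B\subset\I$ be a closed ball, let $\bq\in\Z^n$ satisfy $|\bq|\ge1/\diam B$, and let $\epsilon_1,\dots,\epsilon_m\in(0,1]$. Then
\[\lm\big\{A\in B:\|(A\bq+\bb(A))_i\|_\Z\le\epsilon_i\text{ for all }i\big\}\ll\lm(B)\prod_{i=1}^m\big(\epsilon_i+|\bq|^{-n\kappa}\big).\]
\end{lem}

\begin{proof}
Relabel the rows so that $\epsilon_1\le\cdots\le\epsilon_m$. Choose $j$ with $|q_j|=|\bq|$, and fix all columns of $A$ except the $j$th, which we call $\bx$. For $\bp\in\Z^m$ let $X_\bp$ be the compact set of $\bx$ for which $A\in B$ and $|(A\bq+\bb(A)-\bp)_i|\le\epsilon_i$ for all $i$. Only $\ll(|\bq|\diam B)^m$ of these sets are non-empty.

Suppose that $\bx,\bx'\in X_\bp$ agree in all coordinates of index greater than $l$. Then $d=|\bx-\bx'|$ is attained in a coordinate of index at most $l$, and that coordinate gives $|\bq|d\le2\epsilon_l+Ld^\theta$. So either $|\bq|d\le4\epsilon_l$ or $d\le(2L/|\bq|)^{1+n\kappa}$. In both cases
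\[d\ll d_l:=|\bq|^{-1}(\epsilon_l+|\bq|^{-n\kappa}).\]
Hence the projection of $X_\bp$ to the coordinates $l,\dots,m$ has fibres of length $\ll d_l$ over its projection to the coordinates $l+1,\dots,m$. By Fubini's theorem, $\lm(X_\bp)\ll d_1\cdots d_m$. It remains to sum over $\bp$ and integrate over the other columns.
\end{proof}

For $\bV\in\N^m$ write
\[H=\max_iV_i,\qquad P=V_1\cdots V_m,\qquad\cu=\{\bu\in\Z^m:2V_i<u_i<4V_i\text{ for all }i\}.\]

\begin{prop}\label{p:key}
There is $\eta=\eta(m,n,\theta,L)\in(0,1)$ with the following property. Let $\bV$ range over a set in which, as $\min_iV_i\to\infty$,
\begin{equation}\label{eq:V}
H\le(\eta^2P)^\kappa\text{ eventually},\qaq\log P=o(\min_iV_i)\text{ if }\kappa\le1.
\end{equation}
Let $B\subset\I$ be a closed ball. If $\min_iV_i$ is large enough, then for all Borel sets $T\subset(-\frac12,\frac12)^n$,
\[\sum_{\bu\in\cu}\lm\big(B\cap G^*(\bu,T)\big)\ge2^{-mn-2}\lm(B)\,P\lm(T).\]
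\end{prop}

\begin{proof}
We may assume that $\lm(T)>0$. Below, $o(1)$ refers to $\min_iV_i\to\infty$; it may depend on $B$ and $\eta$, but it is uniform in $T$. Fix a Lipschitz function $\phi$ with $\mathbf 1_{\frac12B}\le\phi\le\mathbf 1_B$, so that $\int\phi\ge2^{-mn}\lm(B)$. Let $h$ be the indicator function of $T+\Z^n$, and let $e(x)=e^{2\pi ix}$. The weight
\[\omega(\bu)=\prod_i\max\{0,1-|u_i-3V_i|/V_i\}\]
is supported on $\cu$ and has sum $P$. By the formula for the Fej\'er kernel,
\begin{equation}\label{eq:fejer}
\Big|\sum_\bu\omega(\bu)e(\bu\cdot\bz)\Big|\le P\prod_i\min\{1,(V_i\|z_i\|_\Z)^{-2}\}.
\end{equation}
Let $\nu$ be the measure on pairs $(\bu,A)\in\cu\times\R^{mn}$ with density $\omega(\bu)\phi(A)h(A^\top\bu)/(P\lm(T))$. It suffices to show that
\begin{equation}\label{eq:goal}
\nu\{(\bu,A):A\in G^*(\bu,T)\}\ge\frac14\int\phi.
\end{equation}

\emph{Step 1: the total mass.} Given $\bu\in\Z^m\setminus\{0\}$ and $\bw\in[-\frac12,\frac12]^n$, choose $i$ with $|u_i|=|\bu|$. Let $W$ be the matrix whose $i$th row is $\bw/u_i$ and whose other rows vanish. Then $W^\top\bu=\bw$ and $|W|=|\bw|/|\bu|$. For an integrable function $F$ and a $\Z^n$-periodic indicator function $g$,
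\begin{equation}\label{eq:translate}
\int F(A)g(A^\top\bu-\bw)\,dA=\int F(A+W)g(A^\top\bu)\,dA.
\end{equation}
Take $F=\phi$ and average over $\bw$. The function $\phi(\cdot+W)-\phi$ is $O_B(1/|\bu|)$ and is supported in $[-1,2]^{mn}$. The map $A\mapsto A^\top\bu$ induces a measure-preserving map of tori. Hence
\begin{equation}\label{eq:mean}
\int\phi(A)g(A^\top\bu)\,dA=\Big(\int\phi+O_B(1/|\bu|)\Big)\int_{[0,1]^n}g.
\end{equation}
In particular, $\nu$ has total mass $\int\phi+o(1)$.

\emph{Step 2: large common divisors.} Suppose that $\bu\in\cu$, $A\in B$ and $A^\top\bu-\bv\in T$, but $A\notin G(\bu,T)$. Then some integer $d\in(M,4H)$ divides both $\bu$ and some $v_j$. So $A^\top(\bu/d)$ lies in $d^{-1}(T+\{\bv\in\Z^n:d\mid v_j\})$, which is a $\Z^n$-periodic set of density $\lm(T)/d$. At most $2^{m+1}P/d$ vectors of $\cu$ are divisible by $d$. By \eqref{eq:mean} for $\bu/d$, these pairs have $\nu$-measure at most
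\[n\sum_{M<d<4H}\frac{2^{m+1}}{d^2}\Big(\int\phi+O_B(d/H)\Big)\le\frac1{16}\int\phi+o(1).\]

\emph{Step 3: oscillation.} We claim that
\begin{equation}\label{eq:osc}
\Big|\int e(\bu\cdot\bb(A))\,d\nu\Big|\ll\eta^{\theta/n}\lm(B)+o(1).
\end{equation}
Put $N=\lceil(\eta P)^{1/n}\rceil$. Eventually $N^n\ll\eta P$ and $HN^{-n\kappa}\le\eta^\kappa$. Let $\Phi$ be the product of $n$ Fej\'er kernels of order $N$. It is a probability density on $[-\frac12,\frac12]^n$, and $\int|\bw|^\theta\Phi(\bw)\,d\bw\ll N^{-\theta}$ because $\theta<1$.

For $\bu\in\cu$, the function $F(A)=\phi(A)e(\bu\cdot\bb(A))$ satisfies
\[|F(A+W)-F(A)|\ll|\phi(A+W)-\phi(A)|+\phi(A)H^{1-\theta}|\bw|^\theta.\]
Integrate \eqref{eq:translate}, with $g=h$, against $\Phi$, and use \eqref{eq:mean}. We find that replacing $h$ by $h*\Phi$ in the definition of $\nu$ changes the integral in \eqref{eq:osc} by
\[\ll H^{1-\theta}N^{-\theta}\lm(B)+o(1)\le\eta^{\theta/n}\lm(B)+o(1).\]
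Here we used $H^{1-\theta}N^{-\theta}=(HN^{-n\kappa})^{1-\theta}$ and $\kappa(1-\theta)=\theta/n$.

The trigonometric polynomial $h*\Phi$ has frequencies $|\bq|<N$, and its coefficients are at most $\lm(T)$ in modulus. Since $\bq\cdot A^\top\bu=\bu\cdot A\bq$, it follows from \eqref{eq:fejer} that the modified integral is at most $\sum_{|\bq|<N}I_\bq$ in modulus, where
\[I_\bq=\int_B\prod_i\min\big\{1,(V_i\|(A\bq+\bb(A))_i\|_\Z)^{-2}\big\}\,dA.\]
For each fixed $\bq$, non-resonance and dominated convergence give $I_\bq=o(1)$.

For $0\le x\le1$, the number $\min\{1,(V_ix)^{-2}\}$ is the length of the set of $y\in(0,1)$ with $x\le\min\{1,V_i^{-1}y^{-1/2}\}$. Insert this in each factor and apply Lemma \ref{l:level}. For $|\bq|\ge1/\diam B$ we get
\[I_\bq\ll\lm(B)\prod_i\big(V_i^{-1}+|\bq|^{-n\kappa}\big)\ll\lm(B)\sum_{l=0}^mp_l|\bq|^{-ln\kappa},\]
where $p_l$ is the largest product of $m-l$ of the numbers $V_i^{-1}$. Note that $p_l\le\min\{1,H^l/P\}$. Let $N_0\ge1/\diam B$ be fixed, and sum $p_l|\bq|^{-ln\kappa}$ over $N_0\le|\bq|<N$.
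\begin{itemize}
\item If $l\kappa<1$, the sum is $\ll(N^n/P)(HN^{-n\kappa})^l\ll\eta$.
\item If $l\kappa=1$, then $\kappa\le1$, and $l<m$ because $m\kappa>1$. The sum is $\ll\log(2P)/\min_iV_i=o(1)$.
\item If $l\kappa>1$, the sum is $\ll N_0^{n(1-l\kappa)}$, which is at most $\eta$ for a suitable $N_0$.
\end{itemize}
This proves \eqref{eq:osc}.

Finally, the indicator function of $\{x:\|x\|_\Z>1/6\}$ is at least $\frac13(1-2\cos2\pi x)$. By the three steps, the left side of \eqref{eq:goal} is at least
\[\Big(\frac13-\frac1{16}\Big)\int\phi-O\big(\eta^{\theta/n}\lm(B)\big)-o(1).\]
Since $\lm(B)\le2^{mn}\int\phi$, this gives \eqref{eq:goal} for a small $\eta$ independent of $B$.
\end{proof}

\subsection{A limsup set of full Lebesgue measure}
The following overlap estimate is Gallagher's \cite{Ga62}, with coprimality relaxed to a bound on common divisors as in Schmidt \cite{Sc60}. Call $\bu,\bu'\in\N^m$ \emph{related} if $a\bu=a'\bu'$ for some integers $1\le a,a'\le M$. Each vector is related to at most $M^2$ vectors.

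\begin{lem}\label{l:overlap}
If $\bu,\bu'\in\N^m$ are not related and $T,T'\subset(-\frac12,\frac12)^n$ are solid Borel sets, then
\[\lm\big(G(\bu,T)\cap G(\bu',T')\big)\le\lm(T)\lm(T').\]
\end{lem}

\begin{proof}
If $\bu$ and $\bu'$ are not parallel, then $A\mapsto(A^\top\bu,A^\top\bu')$ induces a surjective homomorphism of tori. It preserves Haar measure, and the bound follows.

Otherwise $\bu=l\bu_0$ and $\bu'=l'\bu_0$, with $\bu_0$ primitive and $l,l'\in\N$. The point $A^\top\bu_0$ is uniformly distributed modulo $\Z^n$. So the measure in question is at most
\[\sum_{\bv,\bv'}g\Big(\frac\bv l-\frac{\bv'}{l'}\Big),\qquad g(\bx)=\lm\Big(\Big(\bx+\frac Tl\Big)\cap\frac{T'}{l'}\Big),\]
where $\bv\in\{0,\dots,l-1\}^n$, $\bv'\in\Z^n$, and all of $\gcd(l,v_j)$ and $\gcd(l',v_j')$ are at most $M$. An equality $v_j/l=v_j'/l'$ would give $l/\gcd(l,v_j)=l'/\gcd(l',v_j')$, and then $\bu$ and $\bu'$ would be related. Put $d=\gcd(l,l')$ and $\Delta=d/(ll')$. It follows that the arguments of $g$ lie in $\Delta(\Z\setminus\{0\})^n$, and each value occurs at most $d^n$ times.

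Sections of solid sets parallel to a coordinate axis are symmetric intervals. Hence $g$ is, in each variable $x_j$, a non-increasing function of $|x_j|$. The sum is therefore at most $d^n\Delta^{-n}\int g=\lm(T)\lm(T')$.
\end{proof}

From now on we consider only indices $\bk$ with $S_\bk\ne\emptyset$ and $\min_ik_i$ large. Let $c_0\le1/(28(m+n))$ be a power of $2$. We claim that there are powers of $2$, say $c_1,\dots,c_m\le c_0$, such that the vectors given by
\[V_i=c_i2^{k_i}\]
satisfy \eqref{eq:V}. In Theorem \ref{t:family} we have $\kappa>1$ and $H\le P$, so $c_i=c_0$ will do. In Theorem \ref{t:main}, the second condition in \eqref{eq:V} follows from \eqref{eq:line} for any choice of the $c_i$. So does the first if $\kappa>\am$.

There remains the critical case $\kappa=\am$. Then $\am>1/m$, so the number $z$ of indices with $\alpha_i=\am$ satisfies $z\am<1$. Take $c_i=\mu c_0$ for these indices and $c_i=c_0$ for the others. For large $X$ in \eqref{eq:line} we have $H\asymp\mu X^{\am}$ and $P\asymp\mu^zX$, with constants independent of $\mu$. Hence $H/P^\kappa\asymp\mu^{1-z\am}$, and a small $\mu$ proves the claim.

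Fix the $c_i$, on which implied constants may now depend, and write $H_\bk,P_\bk,\cu_\bk$ for the associated objects. The sets $\cu_\bk$ are pairwise disjoint, $\#\cu_\bk\le2^mP_\bk$, $H_\bk\asymp2^{|\bk|}$ and $P_\bk\asymp2^{k_1+\cdots+k_m}$. Choose $0<c\le c_0$ with $4mL(2mc)^\theta<1/42$. Let $\rho_\bk$ be the largest power of $2$ not exceeding $cH_\bk^{-1}P_\bk^{-1/n}$. Since $H_\bk\le P_\bk^\kappa$,
\begin{equation}\label{eq:rho}
4mH_\bk L(2m\rho_\bk)^\theta<1/42.
\end{equation}
Apply Lemma \ref{l:swell} to $E_\bk=c_0S_\bk/H_\bk$ and $\rho_\bk$, and put $T_\bk=H_\bk\widehat E_\bk$. This is a solid Borel subset of $(-\frac12,\frac12)^n$, and by Lemmas \ref{l:swell} and \ref{l:content} (1),
\begin{equation}\label{eq:mass}
P_\bk\lm(T_\bk)\gg\min\{1,\Gamma_\bk\}.
\end{equation}

\begin{lem}\label{l:full}
For almost every $A\in\I$ there are indices $\bk$ with $\min_ik_i$ arbitrarily large such that $A\in G^*(\bu,T_\bk)$ for some $\bu\in\cu_\bk$.
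\end{lem}

\begin{proof}
Let $K$ be large. By \eqref{eq:mass} and $\Sigma_K=\infty$, there is a finite set $\mathcal K_K$ of indices with $\min_ik_i\ge K$ such that $\sigma_K:=\sum_{\bk\in\mathcal K_K}P_\bk\lm(T_\bk)\ge1$. Put
\[Z_K=\sigma_K^{-1}\sum_{\bk\in\mathcal K_K}\sum_{\bu\in\cu_\bk}\mathbf 1_{G^*(\bu,T_\bk)}.\]
Use Lemma \ref{l:overlap} for unrelated pairs, and the bound $\lm(G(\bu,T))\le\lm(T)$ for related ones. This gives $\int Z_K^2\le4^m+2^mM^2$. By Proposition \ref{p:key},
\[\liminf_{K\to\infty}\int_FZ_K\ge2^{-mn-2}\lm(F)\]
whenever $F\subset\I$ is a finite union of dyadic cubes. By approximation and the Cauchy--Schwarz inequality, the same holds for every measurable $F\subset\I$. So for each $K_0$, the set on which all $Z_K$ with $K\ge K_0$ vanish is null.
\end{proof}

The principle that a global overlap estimate and local equidistribution together give full measure also appears in \cite{BHV24}.

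\subsection{Completing the proof}
Let $O_K$ be the set of $A\in\R^{mn}$ such that
\begin{equation}\label{eq:O}
A^\top\bu-\bv\in c_0S_\bk\qaq\|\bu\cdot\bb(A)\|_\Z>1/7
\end{equation}
for some $\bk$ with $\min_ik_i\ge K$, some $\bu\in\cu_\bk$ and some $\bv\in\Z^n$. The sets $O_K$ are open and decrease with $K$. If \eqref{eq:O} holds, then some box of $\cf$ satisfying \eqref{eq:block} has
\[\sum_i\epsilon_i|u_i|+\sum_jQ_j|(A^\top\bu-\bv)_j|\le4mc_0+nc_0\le1/7,\]
and $A$ misses this box by Theorem \ref{t:transfer} (1). Therefore
\begin{equation}\label{eq:inclusion}
\I\cap\bigcap_KO_K\subset D^\bb(\cf)^c.
\end{equation}

Let $A\in G^*(\bu,T_\bk)$, where $\bu\in\cu_\bk$ and $\min_ik_i\ge K$. Then $(A^\top\bu-\bv)/H_\bk\in I$ for some $\bv\in\Z^n$ and some heavy cube $I$ of side $r\le\rho_\bk$. Choose $i$ with $u_i=|\bu|$. Let $\Theta$ send a matrix $A'$ to the pair formed by $(A'^\top\bu-\bv)/H_\bk$ and the rows of $A'$ other than the $i$th. As $2H_\bk<u_i<4H_\bk$, the map $\Theta$ is $4m$-Lipschitz and its inverse is $m$-Lipschitz.

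Choose a closed cube $J$ of side $r$ with $\Theta(A)\in I\times J$, and let $B$ be the open ball with centre $A$ and radius $2mr$. By \eqref{eq:rho}, we have $\|\bu\cdot\bb\|_\Z>\frac16-\frac1{42}=\frac17$ throughout $B$. Hence $\Theta^{-1}((E_\bk\cap I)\times J)\subset B\cap O_K$. By Lemma \ref{l:content} (2) and the heaviness of $I$,
\begin{equation}\label{eq:ball}
\hc^f(B\cap O_K)\gg r^{(m-1)n}\cc(E_\bk\cap I)\ge r^{mn}\gg\lm(B),
\end{equation}
with constants depending only on $m$ and $n$.

By Lemma \ref{l:full}, for each $K$ almost every point of $\I$ is the centre of arbitrarily small balls satisfying \eqref{eq:ball}. Select finitely many of them, contained in $\I$ and of radius less than $1/K$, which cover $\I$ up to measure $2^{-K}$. List the balls selected for all large $K$ in one sequence. Its limsup set has full Lebesgue measure. The limsup set of the corresponding open sets $B\cap O_K$ lies in the left side of \eqref{eq:inclusion}. Theorem \ref{t:mtp} gives $\hm^f(D^\bb(\cf)^c)=\hm^f(\I)$. This proves Theorems \ref{t:main} and \ref{t:family}.

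\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

Both constructions use a standard fact. Let $x,y>0$ and $N_{k+1}\ge2N_k\ge2$. Then
\begin{equation}\label{eq:holder}
\sup|g_k|\ll N_k^{-x},\quad\Lip(g_k)\ll N_k^y\quad\Longrightarrow\quad\sum_kg_k\text{ is $\tfrac x{x+y}$-H\"older},
\end{equation}
because $\sum_k\min\{N_k^{-x},N_k^yr\}\ll r^{x/(x+y)}$.

\subsection{The exponent $n/(m+n)$}

\begin{lem}\label{l:step}
There is $C=C(m,n)$ with the following property. Let $\bb:\R^{mn}\to\R^m$ be Lipschitz, let $O\subset\I$ be non-empty and open in $\R^{mn}$, and let $N$ be large enough. Then there are a map $\bg$ vanishing outside $O$ and a compact set $F\subset O$ such that
\[\sup|\bg|\le CN^{-n/m},\qquad\Lip(\bg)\le CN,\qquad\lm(F)\ge\lm(O)/C,\]
and every $A\in F$ satisfies $A\bq+\bb(A)+\bg(A)\in\Z^m$ for some integer vector with $0<|\bq|<N$.
\end{lem}

\begin{proof}
Let $O'\subset O$ be a finite union of closed dyadic cubes with $\lm(O')\ge\lm(O)/2$. Consider the box with $\epsilon_i=C'N^{-n/m}$ and $Q_j=N$. If $A$ misses it, then by Corollary \ref{c:miss} we have $\|A^\top\bu\|_\Z<C_1/N$ for some $\bu$ with $0<|\bu|<C_1N^{n/m}/C'$. For a given $\bu$, this inequality defines a subset of $O'$ of measure $\ll N^{-n}$. Fixing all rows but one, we see that the measure is $\ll N^{-n}\lm(O')$ once $1/|\bu|$ is less than the sides of the cubes. So for a suitable $C'=C'(m,n)$ and large $N$, the matrices which hit the box fill at least half of $O'$.

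Put $\ell=N^{-1-n/m}$, and choose a maximal $5\ell$-separated set $\{A_i\}$ among these matrices. Choose $\bp_i$ and $\bq_i$ with $|A_i\bq_i+\bb(A_i)-\bp_i|<C'N^{-n/m}$ and $0<|\bq_i|<N$. Let $F$ be the union of the closed balls of radius $\ell$ about the $A_i$, so that $\lm(F)\ge5^{-mn}\lm(O)/4$. Let $\chi_i$ be a $1/\ell$-Lipschitz function with values in $[0,1]$, equal to $1$ on the $i$th ball and to $0$ outside its double. Put
\[\bg(A)=\sum_i\chi_i(A)\big(\bp_i-A\bq_i-\bb(A)\big).\]
For large $N$ the doubled balls lie in $O$, and on each of them the bracket is $O(N^{-n/m})$ and $O(N)$-Lipschitz. The stated bounds follow.
\end{proof}

We construct Lipschitz maps $\bb_k$ and numbers $t_k$, starting from $\bb_0=0$ and $t_0=1$. Stage $k$ has two parts.

First add to $\bb_{k-1}$ a constant vector such that the resulting map $\bb_k'$ is non-resonant. Almost every constant will do, by Fubini's theorem. Choose $\eta_k>0$ with
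\[\lm\Big\{A\in\I:\min_{|\bq|\le k}\|A\bq+\bb_k'(A)\|_\Z\le\eta_k\Big\}\le1/k.\]

Next apply Lemma \ref{l:step} repeatedly, starting with $\bb_k'$ and $O=(0,1)^{mn}$. Each time, add $\bg$ to the map and remove $F$ from $O$. After finitely many steps $\lm(O)\le2^{-k}$. Call the resulting map $\bb_k$, and choose $t_k\ge2t_{k-1}$ so that $t_k^{\beta_n}$ exceeds all values of $N$ used so far. Outside a set of measure at most $2^{-k}$, each $A\in\I$ satisfies
\begin{equation}\label{eq:exact}
A\bq+\bb_k(A)\in\Z^m\quad\text{for some $\bq\in\Z^n$ with }0<|\bq|<t_k^{\beta_n}.
\end{equation}

Every correction can be made as small as we wish. We may thus arrange that each value of $N$ is at least twice the preceding one, and that the maps converge uniformly to a limit $\bb$ with
\[\sup|\bb-\bb_k'|\le\eta_k\qaq\sup|\bb-\bb_k|<1/t_k\qquad\text{for all }k\ge1.\]
The first bound shows that $\bb$ is non-resonant. By \eqref{eq:holder} with $x=n/m$ and $y=1$, it is $\frac n{m+n}$-H\"older.

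Put $\psi(t)=1/t_k$ for $t_k\le t<t_{k+1}$. Each of these intervals contributes at least $1/2$ to $\int dt/(t^2\psi(t))$, so the integral diverges. On the other hand, the vector $\bq$ in \eqref{eq:exact} solves \eqref{eq:system} for all $t\in[t_k,t_{k+1})$. By the Borel--Cantelli lemma, almost every $A$ lies in $D^\bb_{\balpha,\bbeta}(\psi)$. This proves part (1).

\subsection{Exponents below $n\am/(1+n\am)$}
The plan is to make $\bu\cdot\bb$ an integer on nearly all of each subspace $A^\top\bu=\bv$. Relabel the rows so that $\alpha_1=\am$. Fix $\eta$ with
\[0<\eta<\min\{\alpha_1,\dots,\alpha_m,1/n\}\qaq\frac{\am-\eta}{\am+1/n+\eta}\ge\theta.\]
We assume that $a$ is so small that $\tau:=\beta_n/a>\max\{n+4,1/\theta\}$. Put
\[X_k=2^k,\qquad\rho_k=X_k^{-\am-1/n-\eta},\qquad\delta_k=C_2X_k^{-\tau},\]
where $C_2=C_2(m,n,\balpha,\bbeta,a)$ is a large constant.

Let $\cv_k$ be the set of non-zero $\bu\in\Z^m$ with $|u_i|\le X_k^{\alpha_i}$ for all $i$ and with positive first non-zero coordinate. Then $\#\cv_k\ll X_k$. The \emph{level} of $\bu$ is the least $k\ge0$ with $\bu\in\cv_k$. A vector of level $k$ is \emph{regular} if $|u_1|\ge X_k^{\am-\eta}$ and $\gcd(\bu)\le X_k^\eta$. There are $\ll X_k^{1-\eta}$ irregular vectors of level $k$. Indeed, this bound holds for those with $|u_1|<X_k^{\am-\eta}$ or $u_2=0$, and among the others $\ll X_k/d^2$ are divisible by a given $d$.

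By a \emph{plane} we mean a set
\[R=R_{\bu,\bv}=\{A\in\R^{mn}:A^\top\bu=\bv\},\]
where $\bu\in\bigcup_k\cv_k$ and $(\bu,\bv)$ is a primitive vector of $\Z^{m+n}$. A plane determines $(\bu,\bv)$, and it inherits its level and regularity from $\bu$. With $|\bu|_1=\sum_i|u_i|$ we have $\dist(A,R)=|A^\top\bu-\bv|/|\bu|_1$.

\medskip
\emph{Construction of the shift.} Let $k_0$ be large, and let $R$ be a regular plane of level $k\ge k_0$. Let $R^\circ$ be the set of $A\in R$ such that
\[\dist(A,R')\ge2\rho_j\quad\text{whenever $k/2\le j\le k$ and $R'\ne R$ has level at most $j$}.\]
Put $\chi_R=\max\{0,1-\dist(\cdot,R^\circ)/\rho_k\}$, with $\chi_R=0$ if $R^\circ$ is empty. For planes of the same level the sets $\{\chi_R>0\}$ are disjoint. Also, $\chi_R$ vanishes on all other planes of level at most $k$.

We define real functions $g_k$, $k\ge k_0$, recursively. Write
\[\bb_k=\Big(\sum_{k_0\le j<k/2}g_j,\ \tfrac12,\ 0,\dots,0\Big).\]
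For each regular $\bu$ of level $k$, choose an arc $J_\bu\subset\R/\Z$ of length $X_k^{-\eta}$ whose concentric triple $3J_\bu$ satisfies
\begin{equation}\label{eq:arc}
\lm\big\{A\in[-1,2]^{mn}:\|A^\top\bu\|_\Z<2\delta_k,\ \bu\cdot\bb_k(A)\in3J_\bu\big\}\ll X_k^{-\eta}\delta_k^n.
\end{equation}
This is possible by averaging over the position of the arc. Let $\zeta_\bu:\R\to[-1,1]$ be a $1$-periodic $X_k^\eta$-Lipschitz function with $\zeta_\bu(x)\equiv x\pmod1$ for $x\notin J_\bu$. Summing over the regular planes $R=R_{\bu,\bv}$ of level $k$, set
\[g_k=-\sum_R\chi_R\,\frac{\zeta_\bu(\bu\cdot\bb_k)}{u_1}.\]
Then $\sup|g_k|\le X_k^{-\am+\eta}$. Only the first coordinate of $\bb_k$ varies, and at most one summand is non-zero at any point, so
\[\Lip(g_k)\le2X_k^{1/n+2\eta}+2X_k^\eta\sum_{k_0\le j<k/2}\Lip(g_j).\]
If $k_0$ is large, induction gives $\Lip(g_k)\le3X_k^{1/n+2\eta}$ and $\Lip(\bb_k)\ll X_k^{1/(2n)+\eta}$. By \eqref{eq:holder}, the bounded map
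\[\bb=\Big(\sum_{k\ge k_0}g_k,\ \tfrac12,\ 0,\dots,0\Big)\]
is $\theta$-H\"older on $\R^{mn}$. It is non-resonant, because its second coordinate is $1/2$.

Let $R=R_{\bu,\bv}$ be regular of level $k\ge k_0$, and let $R'\ne R$ be regular of level $j\ge\max\{k_0,k/2\}$. Then $\chi_{R'}=0$ on $R^\circ$. For $j\le k$ this follows from the definition of $R^\circ$, and for $j>k$ the function $\chi_{R'}$ vanishes on all of $R$. Hence $\bu\cdot\bb=\bu\cdot\bb_k-\zeta_\bu(\bu\cdot\bb_k)$ on $R^\circ$, and
\begin{equation}\label{eq:integer}
A\in R^\circ,\quad\bu\cdot\bb_k(A)\notin J_\bu\quad\Longrightarrow\quad\bu\cdot\bb(A)\in\Z.
\end{equation}

\medskip
\emph{The exceptional parts of the planes.} For $\bu$ of level $k$ put $r_\bu=\delta_k/|\bu|_1$ and
\[Y_\bu=\Big\{A\in\bigcup_\bv R_{\bu,\bv}:\bu\cdot\bb(A)\notin\Z\Big\},\qquad\Omega_\bu=\{A\in[-1,2]^{mn}:\dist(A,Y_\bu)<2r_\bu\}.\]

\begin{lem}\label{l:omega}
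For large $k$, the sum of $\lm(\Omega_\bu)$ over the vectors of level $k$ is $\ll X_k^{1-\eta/2}\delta_k^n$.
\end{lem}

\begin{proof}
On $\Omega_\bu$ we have $\|A^\top\bu\|_\Z<2\delta_k$, so $\lm(\Omega_\bu)\ll\delta_k^n$. This suffices for the irregular vectors. Let $\bu$ be regular and $A\in\Omega_\bu$. Choose a plane $R=R_{\bu,\bv}$ and $A'\in R\cap Y_\bu$ with $|A-A'|<2r_\bu$.

If $A'\in R^\circ$, then $\bu\cdot\bb_k(A')\in J_\bu$ by \eqref{eq:integer}. Since $2\delta_k\Lip(\bb_k)<X_k^{-\eta}$, the matrix $A$ lies in the set in \eqref{eq:arc}.

Otherwise $\dist(A',R')<2\rho_j$ for some $k/2\le j\le k$ and some plane $R'=R_{\bu',\bv'}\ne R$ with $\bu'\in\cv_j$. If $\bu'$ were parallel to $\bu$, then $A'^\top\bu'-\bv'$ would be a non-zero point of $\gcd(\bu)^{-1}\Z^n$. As $\gcd(\bu)\le X_j^{2\eta}$ and $\eta<1/n$, this would give
\[\dist(A',R')\ge m^{-1}X_j^{-\am-2\eta}>2\rho_j.\]
So $\bu$ and $\bu'$ are not parallel, and $A^\top\bu$ and $A^\top\bu'$ are independent modulo $\Z^n$. Since $r_\bu\le\rho_j$, we have $\|A^\top\bu'\|_\Z\le4mX_j^{-1/n-\eta}$. The matrices $A$ arising in this way therefore have measure
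\[\ll\delta_k^n\sum_{j\ge k/2}X_j\cdot X_j^{-1-n\eta}\ll\delta_k^nX_k^{-\eta/2}.\]
Summing over $\bu$ proves the lemma.
\end{proof}

\emph{The dimension bound.} Let $A\in D^\bb_{\balpha,\bbeta}(\psi)^c$ lie on no plane. As $b_2=1/2$, the vector $\bq=0$ does not solve \eqref{eq:system} for large $t$. By Theorem \ref{t:transfer} (2), for arbitrarily large $t$ there is a pair $(\bu,\bv)$ with
\begin{equation}\label{eq:obstruction}
\max_{i,j}\big\{t^{-a\alpha_i}|u_i|,\ t^{\beta_j}|(A^\top\bu-\bv)_j|\big\}<C_0\|\bu\cdot\bb(A)\|_\Z.
\end{equation}
This inequality persists when $(\bu,\bv)$ is divided by a common factor $d$, since $\|dx\|_\Z\le|d|\,\|x\|_\Z$. So we may assume that $R_{\bu,\bv}$ is a plane, of level $k$ say. By \eqref{eq:obstruction} we have $X_k\ll t^a$, and hence
\[|A^\top\bu-\bv|<C_0t^{-\beta_n}\le\delta_k\]
if $C_2$ was chosen large enough. Also $k\to\infty$ as $t\to\infty$, because $A$ lies on no plane.

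Let $A'$ be a point of $R_{\bu,\bv}$ nearest to $A$. If $\bu\cdot\bb(A')$ were an integer, then \eqref{eq:obstruction} would give
\[t^{-a}|\bu|\ll|\bu|\,|A-A'|^\theta\ll|\bu|\,t^{-\theta\beta_n}.\]
This is false for large $t$, since $\theta\beta_n>a$. Thus $A'\in Y_\bu$, and we have shown that $\dist(A,Y_\bu)<r_\bu$ for infinitely many $\bu$.

A maximal $r_\bu$-separated subset shows that $\{A\in\I:\dist(A,Y_\bu)<r_\bu\}$ is covered by $\ll\lm(\Omega_\bu)r_\bu^{-mn}$ balls of radius $r_\bu$. At level $k$ we have $r_\bu\gg X_k^{-\tau-\am}$. By Lemma \ref{l:omega}, for $0<\xi'<n$ the sum of the $(mn-\xi')$th powers of the diameters of all these balls at level $k$ is
\[\ll X_k^{1-\eta/2-n\tau+\xi'(\tau+\am)}.\]
Put $\xi=(n\tau-1)/(\tau+\am)$, which lies in $(n-1,n)$. The last bound is summable over $k$ for some $\xi'\in(\xi,n)$. The countably many planes have dimension $mn-n$, and so
\[\hdim D^\bb_{\balpha,\bbeta}(\psi)^c\le mn-\xi'<mn-\xi.\]
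On the other hand $\beta(\xi)=1-(n-\xi)\beta_n$ and $1+\xi\am=(n-\xi)\tau$. The integrand in \eqref{eq:integral} is therefore $1/t$, and the integral diverges. This proves part (2).

Finally, suppose that \eqref{eq:theta} fails. Either $\theta\le n/(m+n)$, and part (1) applies, or $n/(m+n)<\theta<n\am/(1+n\am)$. The latter forces $m\ge2$, and part (2) applies. In view of Lemma \ref{l:series}, this gives the last assertion of Theorem \ref{t:sharp}.

\section{Proof of Corollary \ref{c:all}}\label{s:cor}

Put $t_j=\inf\{t\ge1:\psi(t)\le2^{-j}\}$, which tends to infinity with $j$. If $k_1+\cdots+k_m=j$, then
\[S_\bk=\{\by\in(-1,1)^n:|y_1\cdots y_n|<1/t_j\}.\]
For fixed $d$ and large $j$,
\begin{equation}\label{eq:count}
\sum_{\bl\in\Z_{\ge0}^d:\ l_1+\cdots+l_d=j}2^{\xi|\bl|}\asymp\begin{cases}j^{d-1}&\text{if }\xi=0,\\2^{\xi j}&\text{if }\xi>0,\end{cases}
\end{equation}
since only $\ll(i+1)^d$ terms have $|\bl|=j-i$.

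If $\xi=0$, then $\cc$ is comparable to Lebesgue measure, so $\Gamma_\bk\asymp2^j(\log t_j)^{n-1}/t_j$ for large $j$. Now let $0<\xi<1$. The set $S_\bk$ contains $(-1,1)^{n-1}\times(-1/t_j,1/t_j)$. It is covered by the rectangles $\prod_i[-2^{-l_i},2^{-l_i}]$ with $\bl\in\Z_{\ge0}^n$ and $l_1+\cdots+l_n=\lfloor\log_2t_j\rfloor-n$. By \eqref{eq:power} and \eqref{eq:count}, we get $\Gamma_\bk\asymp2^{j+\xi|\bk|}t_j^{\xi-1}$.

Applying \eqref{eq:count} to the sum over $\bk$, we see that each $\Sigma_K$ converges or diverges together with
\[\sum_jj^{m-1}2^j\frac{(\log t_j)^{n-1}}{t_j}\quad(\xi=0),\qquad\sum_j2^{(1+\xi)j}t_j^{\xi-1}\quad(\xi>0).\]
The factors involving $t_j$ are comparable to $\int_{t_j}^\infty(\log t)^{n-1}t^{-2}\,dt$ and $\int_{t_j}^\infty t^{\xi-2}\,dt$, respectively. For almost every $t$, the condition $t>t_j$ means that $2^j\le1/\psi(t)$. Interchanging sum and integral gives the integrals in the corollary, and Theorem \ref{t:family} completes the proof.

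\end{document}
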